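# Locally Hamiltonian but far from Hamiltonian: a short proof via Hall's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Köhler explicitly constructed bounded-degree graphs that are far from Hamiltonian, although the neighbourhood of every set of at most $\delta n$ vertices occurs in a Hamiltonian graph. We give a one-page proof of their theorem, starting from the same expanders. Our graph is a cycle together with an independent set. Farness follows from one count, and local Hamiltonicity from Hall's theorem. The method also gives the optimal degree bound $3$ and, for larger degrees, almost the largest possible distance from Hamiltonicity.

## 1. Introduction

Graphs are finite and simple. Let $\mathcal C_d$ be the class of graphs of maximum degree at most $d$. For a vertex set $S$, write $N_G[S]$ for $S$ together with its neighbours, and $\partial S$ for the set of edges with exactly one end in $S$. The *expansion ratio* $h(G)$ is the minimum of $|\partial U|/|U|$ over nonempty sets $U$ containing at most half of the vertices.

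We use the definitions of Adler and Köhler [1]. Let $G\in\mathcal C_d$ have $n$ vertices.

- $G$ is **$\varepsilon$-far from Hamiltonian** if it cannot be made Hamiltonian by inserting or deleting at most $\varepsilon dn$ edges.
- $G$ is **$\delta$-locally Hamiltonian** if every set $S$ of at most $\delta n$ vertices has a *witness*. A witness is a Hamiltonian graph $H\in\mathcal C_d$ on $n$ vertices, with a set $T\subseteq V(H)$ and an isomorphism $G[N_G[S]]\to H[N_H[T]]$ that maps $S$ onto $T$.

**Theorem 1** (Adler and Köhler [1, Theorem 5.5]). *There are $d\in\mathbb N$, constants $\delta,\varepsilon\in(0,1)$, and an explicit sequence of graphs in $\mathcal C_d$ of increasing order, each of which is $\delta$-locally Hamiltonian and $\varepsilon$-far from Hamiltonian.*

### Previous work

Yoshida and Ito [11], and later Goldreich [4], proved that testing Hamiltonicity in bounded-degree graphs requires $\Omega(n)$ queries, even with two-sided error. Their hard instances are random. Theorem 1 gives deterministic hard instances for one-sided testers, as Bogdanov, Obata and Trevisan [3] had done for 3-colourability.

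The proof in [1] is the simplest earlier proof of Theorem 1 that I know. It replaces each directed edge of an expander by a 31-vertex gadget and joins the gadgets by 12-edge links. For farness, it classifies the ways a Hamiltonian cycle can traverse the gadgets and derives a conservation law. For local Hamiltonicity, it routes edge-disjoint paths in the expander and translates them into gadget traversals.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs no gadgets, no classification of traversals and no routing. It uses Hall's theorem and the same standard input as [1].

**Hall's theorem** [5]. Finite sets $L_1,\dots,L_t$ have distinct representatives if, for every $j$, the union of any $j$ of them has at least $j$ elements.

**Expanders.** For some $D\ge3$ there is an explicit sequence of $D$-regular graphs $X$ of increasing order with $h(X)\ge1$.

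For example, the 14-regular graphs of Lubotzky, Phillips and Sarnak [7] have second eigenvalue $\lambda_2\le2\sqrt{13}$, so $h\ge(14-\lambda_2)/2>1$ by [6, Theorem 2.4].

Section 3 uses the same method to strengthen the theorem.

**Theorem 2.**

(a) *For every $\eta>0$, the graphs in Theorem 1 can be chosen to need at least $(1-\eta)n$ edge insertions to become Hamiltonian. Here $d$, $\delta$ and $\varepsilon$ depend on $\eta$.*

(b) *Theorem 1 holds with $d=3$.*

Both parts are best possible: $n$ insertions always suffice, and Theorem 1 fails for $d=2$.

### Sources of the ideas

Attaching extra vertices to a long cycle according to an expander is already part of [1]. Visiting a vertex by a detour from an edge is familiar from the textbook reduction of 3SAT to Hamiltonicity [10]. Our system of guests and seats is a concentrator [8]. That such a system can be satisfiable locally but not globally underlies the graph pigeonhole principle of Ben-Sasson and Wigderson [2]. In related recent work, Shekhovtsov, Sokolov and Zakharov [9] prove that non-Hamiltonicity of strong unbalanced bipartite expanders of even order is hard to certify in resolution.

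## 2. Proof of Theorem 1

**Lemma 3.** *If an $n$-vertex graph $G$ has an independent set $I$, then at least $2|I|-n$ edges must be inserted to make $G$ Hamiltonian.*

*Proof.* A cycle through all the vertices has $n$ edges. At most $2(n-|I|)$ of them have an end outside $I$. The others lie inside $I$, so they are not edges of $G$. ∎

**Lemma 4.** *Let $G\in\mathcal C_d$, let $S\subseteq V(G)$, and put $W=N_G[S]$. If some cycle of $G$ contains $W$ and has length greater than $2|W|$, then $S$ has a witness.*

*Proof.* At most $2|W|$ edges of the cycle meet $W$, so one of its edges avoids $W$. Subdivide that edge with all the vertices of $G$ that the cycle misses. Let $H$ consist of the resulting cycle on $V(G)$ together with the edges of $G[W]$. Then $H$ is Hamiltonian.

Every edge of $H$ that meets $W$ is an edge of $G$, and every vertex outside $W$ has degree $2$ in $H$. Hence $H\in\mathcal C_d$, $H[W]=G[W]$ and $N_H[S]=W$. Take $T=S$ and the identity map. ∎

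**The construction.** Let $X$ be a $D$-regular graph on $m$ vertices with $D\ge3$ and $h(X)\ge1$. Define $G$ as follows.

> Take a cycle $C$ of length $Dm$, and call its edges *seats*. Label the seats bijectively, in any order, by the ordered pairs $(u,v)$ with $uv\in E(X)$. For each vertex $v$ of $X$, add $D+1$ new vertices, the *guests of $v$*. A seat is *allowed* for a guest of $v$ if its label contains $v$. Join each guest to both ends of each of its allowed seats.

The graph $G$ has $n=(2D+1)m$ vertices. Each guest has $2D$ allowed seats, and each seat is allowed for $2(D+1)$ guests. So guests have degree at most $4D$, and vertices of $C$ have degree at most $2+4(D+1)$. Put
$$d=4D+6,\qquad \varepsilon=\frac1{d^2},\qquad \delta=\frac1{5(d+1)}.$$

**$G$ is $\varepsilon$-far from Hamiltonian.** The $(D+1)m$ guests form an independent set. By Lemma 3, at least $m$ insertions are needed, and $m>n/d=\varepsilon dn$.

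**$G$ is $\delta$-locally Hamiltonian.** Let $|S|\le\delta n$ and $W=N_G[S]$. Since $D\ge3$,
$$|W|\le(d+1)|S|\le n/5<Dm/2.$$

We check Hall's condition for giving the guests in $W$ distinct allowed seats. Let $A\subseteq W$ be a set of guests, and let $U$ be the set of vertices of $X$ that have a guest in $A$. There are $D|U|$ labels whose first entry is in $U$, and $|\partial U|$ further labels whose second entry is in $U$. So exactly $D|U|+|\partial U|$ seats are allowed for some member of $A$.

- If $|U|\le m/2$, this number is at least $(D+1)|U|\ge|A|$, because $h(X)\ge1$.
- If $|U|>m/2$, it exceeds $Dm/2>|A|$.

By Hall's theorem, the guests in $W$ can be given distinct allowed seats. For each such guest $g$, replace its seat $xy$ in $C$ by the path $x\,g\,y$. This gives a cycle of $G$ that contains $W$ and has length at least $Dm>2|W|$. By Lemma 4, $S$ has a witness.

Letting $X$ run through the explicit sequence of expanders proves Theorem 1. ∎

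**Comparison of constants.** From the same graph $X$, the two constructions give the following values.

| | order | $d$ | $1/\delta$ | $1/\varepsilon$ |
|---|---|---|---|---|
| [1] | $(31D+6)m$ | $D+3$ | $62D+12$ | $8(D+3)^2(31D+6)$ |
| above | $(2D+1)m$ | $4D+6$ | $20D+35$ | $(4D+6)^2$ |

Thus $\delta$ and $\varepsilon$ improve, while the degree is larger. Theorem 2(b) lowers the degree to $3$, with smaller $\delta$ and $\varepsilon$.

**Property testing.** As in [1], a one-sided $\varepsilon$-tester for Hamiltonicity must make more than $\delta n$ neighbour queries. Otherwise, take a run that rejects $G$, and let $S$ be the set of vertices it queries. The vertices of $S$ have the same neighbours in $G$ as in the graph $H$ of Lemma 4. With their adjacency lists in the same order, the same run rejects the Hamiltonian graph $H$.

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. Keep $X$, $D$ and $m$ as above. We first increase the ratio of guests to seats.

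Fix an integer $k\ge2$. Choose an integer $r$ with $(1+1/D)^r\ge k$, and put $\beta=(D+1)^r$. Give each vertex of $X$ one seat and $k$ guests. Allow a guest of $v$ to use the seat of $u$ whenever $u$ and $v$ are at distance at most $r$ in $X$. Each guest has at most $\beta$ allowed seats, and each seat is allowed for at most $k\beta$ guests.

**Lemma 5.** *Any set of at most $m/2$ guests can be given distinct allowed seats.*

*Proof.* If $|U|\le m/2$, then at least $|U|$ edges leave $U$, so $|N_X[U]|\ge(1+1/D)|U|$. By iteration, at least $\min(k|U|,m/2)$ vertices lie within distance $r$ of any set $U$.

Let $A$ be a set of at most $m/2$ guests, and let $U$ be the set of vertices with a guest in $A$. Then $|A|\le\min(k|U|,m/2)$, so Hall's condition holds. ∎

### Part (a): almost maximal distance

Use the edges of an $m$-cycle as the seats, and join each guest to both ends of each allowed seat. The graph has $n=(k+1)m$ vertices and maximum degree at most $d=2k\beta+2$. By Lemma 3, it needs at least
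$$(k-1)m=\Bigl(1-\frac2{k+1}\Bigr)n$$
insertions to become Hamiltonian. Choose $k$ with $2/(k+1)\le\eta$.

If $|S|\le m/(3(d+1))$, then $W=N[S]$ has at most $m/3$ vertices. Seating the guests in $W$ by Lemma 5 gives a cycle through $W$ of length at least $m>2|W|$. By Lemma 4, we may take $\delta=1/(3(d+1)(k+1))$. ∎

### Part (b): maximum degree three

Take $k=3$. Use every second edge of a $2m$-cycle as a seat, and write $x_uy_u$ for the seat of $u$. Represent each guest by its own three-vertex path $p\,z\,q$. For each seat $x_uy_u$ allowed for that guest, add the edges $px_u$ and $qy_u$. Call these edges *red* and all other edges *plain*. Colour the two ends of each guest path white and all other vertices black.

The graph has $11m$ vertices and at most $6\beta m$ red edges. Call a cycle *good* if it has length at least $2m$ and no two of its red edges share a vertex. Three properties hold.

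1. The white vertices are independent and outnumber the black vertices by $m$.
2. Every set of at most $m/2$ vertices lies on a good cycle.
3. Every vertex of degree greater than $3$ has at most two plain edges.

For (1), there are $6m$ white and $5m$ black vertices. For (2), apply Lemma 5 to the guests whose paths meet the set, and replace each assigned seat $x_uy_u$ by $x_u\,p\,z\,q\,y_u$. Property (3) is immediate.

**The replacement step.** Suppose that $v$ has degree greater than $3$. By (3), it has at most two plain edges and at least two red edges. Replace $v$ by a path $v_1v_2v_3v_4v_5$ and two further vertices $a,a'$, each adjacent to $v_1$ and $v_5$. These eight edges are plain. Reattach the old edges of $v$ as follows:

- the plain edges go to $a$ and $a'$, at most one to each;
- one red edge goes to $v_2$, and the other red edges go to $v_4$.

Give $a,a',v_2,v_4$ the colour of $v$, and give $v_1,v_3,v_5$ the opposite colour.

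Property (1) is preserved: the eight new edges join opposite colours, the old edges keep the colours of their ends, and each colour gains three vertices. Property (3) is preserved because the only new vertex that can have degree greater than $3$ is $v_4$, which has two plain edges.

For (2), note that a good cycle through $v$ uses at most one red edge at $v$. Its two edges at $v$ are therefore reattached either to $a$ and $a'$, or to one of $a,a'$ and one of $v_2,v_4$. Up to the symmetries $a\leftrightarrow a'$ and $v_i\leftrightarrow v_{6-i}$, these pairs are joined by the paths
$$a\,v_1v_2v_3v_4v_5\,a'\qquad\text{and}\qquad a\,v_5\,a'\,v_1v_2v_3v_4 .$$
So every good cycle through $v$ becomes a good cycle through all seven new vertices, and good cycles avoiding $v$ are unchanged. Given a set in the new graph, replace its new vertices by $v$ and apply (2) in the old graph. This shows that (2) is preserved.

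**Conclusion.** Repeat the step while some degree exceeds $3$. Each step keeps the number of red edges fixed and increases by one the number of vertices that meet a red edge. So there are at most $12\beta m$ steps, each adding six vertices. The final graph lies in $\mathcal C_3$ and has order $n$ with $11m\le n\le Km$, where $K=11+72\beta$.

By (1) and Lemma 3, it needs at least $m$ insertions, so it is $1/(4K)$-far from Hamiltonian. If $|S|\le n/(8K)$, then $|N[S]|\le4|S|\le m/2$. By (2) and Lemma 4, $S$ has a witness in $\mathcal C_3$, so the graph is $1/(8K)$-locally Hamiltonian. Passing to a subsequence makes the orders increase. ∎

**Degree two is impossible.** Let $G\in\mathcal C_2$ be $\delta$-locally Hamiltonian, with $\delta<1$ and $n\ge1/\delta$. Taking $S$ to be a single vertex shows that every degree is $2$, so $G$ is a disjoint union of cycles. A component with at most $\delta n$ vertices would have no witness, so there are at most $1/\delta$ cycles. They can be merged into one by at most $2/\delta$ edge modifications. Hence $G$ is not $\varepsilon$-far from Hamiltonian once $n$ is large.

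## References

1. I. Adler and N. Köhler, *An explicit construction of graphs of bounded degree that are far from being Hamiltonian*, Discrete Math. Theor. Comput. Sci. 24:1 (2022), #3. arXiv:2008.05801.
2. E. Ben-Sasson and A. Wigderson, *Short proofs are narrow — resolution made simple*, J. ACM 48 (2001), 149–169.
3. A. Bogdanov, K. Obata and L. Trevisan, *A lower bound for testing 3-colorability in bounded-degree graphs*, Proc. FOCS 2002, 93–102.
4. O. Goldreich, *On testing Hamiltonicity in the bounded degree graph model*, ECCC TR20-109 (2020).
5. P. Hall, *On representatives of subsets*, J. London Math. Soc. 10 (1935), 26–30.
6. S. Hoory, N. Linial and A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006), 439–561.
7. A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988), 261–277.
8. M. S. Pinsker, *On the complexity of a concentrator*, Proc. 7th International Teletraffic Congress (1973).
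9. A. Shekhovtsov, D. Sokolov and G. Zakharov, *Resolution proofs of Hamiltonian-type problems in expanders*, arXiv:2612.05091 (2026).
10. M. Sipser, *Introduction to the Theory of Computation*, PWS, 1997, Chapter 7.
11. Y. Yoshida and H. Ito, *Query-number preserving reductions and linear lower bounds for testing*, IEICE Trans. Inf. Syst. E93-D (2010), 233–240.
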